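# Cluster automorphisms of linear degree growth satisfy linear recurrences

Claude

*Autonomous unpublished manuscript*

**Abstract.** Keller and Scherotzke proved that the frieze sequences of an affine quiver satisfy linear recurrences. We extend this to a criterion for cluster automorphisms of arbitrary skew-symmetrizable cluster algebras: the orbits of cluster variables satisfy linear recurrences if and only if their degrees grow at most linearly. We deduce the conjecture of Galashin and Pylyavskyy that every T-system of affine ⊠ finite type satisfies linear recurrences. We also prove their conjecture that T-systems of affine ⊠ affine type have zero algebraic entropy.

## 1. Introduction

### Known results

Assem, Reutenauer and Smith [ARS] showed that the frieze sequences of an acyclic quiver can satisfy linear recurrences only if the quiver is Dynkin or affine. They proved the converse in types $\tilde A$ and $\tilde D$, and Keller and Scherotzke [KS] proved it in all affine types. Pallister [Pa] later found recurrences with periodic coefficients in types $\tilde D$ and $\tilde E$.

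Beyond acyclic quivers, linear recurrences are known for particular families. These include Q-systems of type $A$ [DK], certain mutation-periodic quivers [FM, FH], and T-systems of type $\tilde A\otimes A$ [Py, GP2]. Galashin and Pylyavskyy [GP2] proved that a non-periodic bipartite T-system can satisfy linear recurrences only if it has *affine ⊠ finite* type. They classified these systems in a list of 19 items and conjectured that all of them satisfy linear recurrences. In [GP3] they conjectured that the *affine ⊠ affine* systems have zero algebraic entropy, and proved this for $\tilde A\otimes\tilde A$ and for twists.

Whether linear degree growth forces linearizability in dimension greater than two is asked, in the context of cluster maps, in [NM, Remark 1].

### New results

Let $B$ be a skew-symmetrizable integer $d\times d$ matrix without zero columns (that is, without isolated vertices). Let $(x,B)$ be a coefficient-free seed in $K=\mathbb Q(x_1,\dots,x_d)$. The *upper cluster algebra* $\mathcal U$ is the intersection of the Laurent polynomial rings over $\mathbb Z$ of all clusters. It contains every cluster variable.

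A *cluster automorphism* is an automorphism $\varphi$ of $K$ such that $(\varphi(x),B)$ is obtained from $(x,B)$ by mutations and a relabelling. It permutes the clusters and preserves $\mathcal U$. For a nonzero Laurent polynomial $f$ in $x$, let $\|f\|$ be the largest absolute value of an exponent of a variable in $f$. Put
$$D(n)=\max_i\|\varphi^n x_i\|.$$
A sequence $(f_n)_{n\ge0}$ in $K$ is *linearly recurrent* if some monic polynomial $\sum_j a_j\lambda^j\in K[\lambda]$ satisfies $\sum_j a_jf_{n+j}=0$ for all $n\geq 0$. All growth statements refer to $n\to+\infty$.

**Theorem A.** *For a cluster automorphism $\varphi$, the following are equivalent.*

* (a) $\liminf D(n)/n<\infty$.
* (b) *The sequence $(\varphi^nf)$ is linearly recurrent for every $f\in\mathcal U$.*
* (c) *The sequence $(\varphi^nx_i)$ is linearly recurrent for every $i$.*
* (d) *At every point of $\mathbb R_{>0}^d$, the values of the $\varphi^nx_i$ grow at most exponentially.*
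* (e) $D(n)=O(n)$.

*If these conditions hold and $0\ne f\in\mathcal U$, then the minimal polynomial $\chi_f$ of $(\varphi^nf)$ has $\varphi$-invariant coefficients in $\mathcal U$, constant term $\pm1$, and simple roots. The roots of all the $\chi_f$ generate a multiplicative group of rank at most $d/2$.*

*Finally, if $\liminf D(n)/n=0$, then $\varphi$ has finite order.*

The theorem needs no assumption of acyclicity, full rank or finite mutation type, and the mutation sequence is arbitrary.

For the application, let $V=V_0\sqcup V_1$ be a finite set. Let $\Gamma,\Delta$ be commuting nonnegative integer $V\times V$ matrices with disjoint supports, both contained in $(V_0\times V_1)\cup(V_1\times V_0)$. Assume that they are symmetrizable by a common positive diagonal matrix and that the graph of $\Gamma+\Delta$ is connected. The *T-system* consists of the elements $T_v(t)$, for $v\in V_{t\bmod 2}$, defined by
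$$T_v(t+1)\,T_v(t-1)=\prod_uT_u(t)^{\Gamma_{uv}}+\prod_uT_u(t)^{\Delta_{uv}},\qquad T_v(j)=x_v\quad(v\in V_j,\ j=0,1).$$
Symmetric pairs $(\Gamma,\Delta)$ correspond to the connected bipartite recurrent quivers of [GP2]. The case $\Delta=0$ gives the friezes of bipartite diagrams.

Let $\rho_\Gamma,\rho_\Delta$ be the spectral radii, and assume without loss of generality that $\rho_\Gamma\ge\rho_\Delta$. If $\rho_\Gamma<2$, the system is periodic [Ke, GP1, Ch]. The type is *affine ⊠ finite* if $\rho_\Gamma=2>\rho_\Delta$, and *affine ⊠ affine* if $\rho_\Gamma=\rho_\Delta=2$.

**Theorem B.** *Suppose that $\rho_\Gamma\ge2$.*

1. *The sequences $(T_v(j+2n))_{n\ge0}$, for $v\in V_j$ and $j=0,1$, are all linearly recurrent if and only if the type is affine ⊠ finite. In that case all conclusions of Theorem A hold for the shift $t\mapsto t+2$.*
2. *In affine ⊠ affine type, $\|T_v(t)\|=O(t^3)$. In particular, the algebraic entropy is zero.*

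This proves both conjectures above and extends them to the skew-symmetrizable case. For example, part 1 applies to the tensor product of any bipartite affine diagram with any finite Dynkin diagram. We do not compute the orders of the recurrences, and we do not prove the sharper quadratic growth predicted in [GP3].

Most of the work is the implication (a)⇒(b). Sections 3–5 find a valuation at which a power of $\varphi$ is asymptotic to a unipotent monomial map. Section 6 uses it to expand $\varphi^nf$ as a series of geometric progressions, and then shows that the series is finite.

## 2. Preliminaries

Exponents are column vectors and linear forms are row vectors. For a tuple $Y=(Y_1,\dots,Y_d)$ and $a\in\mathbb Z^d$, write $Y^a=\prod_i Y_i^{a_i}$. Put $[b]_+=\max(b,0)$.

We use the following results on a seed pattern with principal coefficients $y_1,\dots,y_d$ at $(x,B)$. Setting $y=1$ recovers the coefficient-free pattern.

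**(F1)** Every cluster variable is a Laurent polynomial in every cluster, with coefficients in $\mathbb Z_{\ge0}[y]$ ([FZ2, Proposition 11.2], [LS], [GHKK]).

**(F2)** Every cluster variable has the form $x^gF(\hat y)$, where $\hat y_j=y_jx^{Be_j}$ and $F$ is a polynomial with constant term $1$. The entries of a $c$-vector are all nonnegative or all nonpositive. The matrices $C$ and $G$ whose columns are the $c$-vectors and $g$-vectors of a seed lie in $GL_d(\mathbb Z)$ [FZ4, GHKK, NZ].

**(F3)** Let $B'$ be an exchange matrix, $k$ an index and $\varepsilon$ a sign. Let $E^\varepsilon$ be the identity matrix with column $k$ modified by $E^\varepsilon_{kk}=-1$ and $E^\varepsilon_{ik}=[-\varepsilon b'_{ik}]_+$ for $i\neq k$. Let $A^\varepsilon$ be the identity matrix with row $k$ modified by $A^\varepsilon_{kk}=-1$ and $A^\varepsilon_{kj}=[\varepsilon b'_{kj}]_+$ for $j\ne k$. Both are involutions, and
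$$\mu_k(B')=E^\varepsilon B'A^\varepsilon .$$
Mutating a seed with matrix $B'$ at $k$ replaces $C,G$ by $CA^\varepsilon,GE^\varepsilon$, where $\varepsilon$ is the sign of the $k$-th $c$-vector. If instead the *initial* seed has matrix $B'$ and is mutated at $k$, each $c$-vector $c$ is replaced by $A^\varepsilon c$ for some sign $\varepsilon$ [NZ, Propositions 1.3 and 1.4].

For a row vector $w\in\mathbb R^d$, let $v_w$ be the valuation of $K$ given on Laurent polynomials by
$$v_w(f)=\min\{wa: x^a\text{ occurs in }f\}.$$
On ratios of polynomials with positive coefficients, $v_w(f+g)=\min(v_w(f),v_w(g))$. For a nonzero Laurent polynomial $f$, the function $w\mapsto v_w(f)$ is Lipschitz with constant $\|f\|$ for the norm $|w|_1$. Moreover, $\|f\|$ is the maximum of $-v_w(f)$ over $w=\pm e_1^T,\dots,\pm e_d^T$. Substituting $\varphi^nx$ into $f$ therefore gives
$$\|\varphi^nf\|\le d\,\|f\|\,D(n)\qquad(0\ne f\in\mathcal U).\tag{1}$$
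In particular, $D(n+r)\le dD(r)D(n)$. Thus (a), (e) and the condition $\liminf D(n)/n=0$ are each unchanged when $\varphi$ is replaced by a positive power.

The next lemma is a version of Fatou's lemma on rational series.

**Lemma 2.1.** *Let $0\ne f\in\mathcal U$ and suppose that $f_n=\varphi^nf$ is linearly recurrent. Then $\chi_f$ has $\varphi$-invariant coefficients in $\mathcal U$ and constant term $\pm1$, and the recurrence holds for all $n\in\mathbb Z$.*

*Proof.* Applying $\varphi^{-1}$ to the recurrence shows that $\varphi^{-1}(\chi_f)$ also annihilates the sequence. By minimality it equals $\chi_f$. Hence the recurrence holds for all $n\in\mathbb Z$, and minimality gives $\chi_f(0)\neq0$.

Let $r=\deg\chi_f$, and let $\mathcal L$ be the Laurent ring of any cluster. The vectors $(f_n,\dots,f_{n+r-1})$, $n\in\mathbb Z$, generate a submodule of $\mathcal L^r$. It is finitely generated because $\mathcal L$ is noetherian, and it spans $K^r$ by minimality. The companion matrix of $\chi_f$ maps this module onto itself, so that matrix and its inverse are integral over $\mathcal L$. As $\mathcal L$ is integrally closed, it contains the coefficients of $\chi_f$ and $\chi_f(0)^{-1}$.

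Thus the coefficients lie in $\mathcal U$, and $\chi_f(0)$ is a unit of $\mathcal U$. Such a unit has the form $\pm x^a$. Expanding it in the cluster $\mu_k(x)$ shows that $a_k=0$, for each $k$. ∎

**Lemma 2.2.** *Let $H\in GL_d(\mathbb Z)$. If the entries of $H^n$ are $O(n)$ along an infinite set of positive integers $n$, then $(H^q-I)^2=0$ for some $q\ge1$.*

*Proof.* All eigenvalues have modulus at most $1$, so they are roots of unity by Kronecker's theorem. The growth bound excludes Jordan blocks of size greater than $2$. ∎

## 3. Periodic signs

This section uses no growth assumption. Periodic sign sequences are related to the sign stability of Ishibashi and Kano [IK], but no such property is assumed here.

Replacing $\varphi$ by a power, we may assume that no relabelling is needed. Repeating the mutation sequence in both directions gives seeds $(x(s),B_s)$, $s\in\mathbb Z$, with $x(0)=x$. Seed $s+1$ is the mutation of seed $s$ at an index $k_s$, and for some $m\ge1$,
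$$k_{s+m}=k_s,\qquad B_{s+m}=B_s,\qquad x(s+m)=\varphi(x(s)).$$
Let $E_s^\varepsilon,A_s^\varepsilon$ be the matrices of (F3) for $B_s$ and $k_s$. Put $b_s=B_se_{k_s}$. This vector is nonzero, since mutation preserves the absence of zero columns. For either sign $\varepsilon$, the exchange relation reads
$$x_{k_s}(s+1)=x(s)^{E_s^\varepsilon e_{k_s}}\bigl(1+x(s)^{\varepsilon b_s}\bigr).\tag{2}$$

A *tropical orbit* is a sequence of real row vectors $(\eta_s)_{s\in\mathbb Z}$ such that, with $z_s=\eta_se_{k_s}$,
$$\eta_{s+1}=\eta_sA_s^\varepsilon\quad\text{whenever }\varepsilon z_s\ge0 .$$
The difference $\eta_{s+1}-\eta_s$ depends only on $s$ and $z_s$, and $\eta_{s+1}e_{k_s}=-z_s$. Shifting a tropical orbit by $m$ gives another one.

**Lemma 3.1.** *Let $J\subset\mathbb Z$ be a union of residue classes modulo $m$, and let $\mathcal I$ be an interval of integers. Let $\eta,\eta'$ be tropical orbits. Suppose that, for $s\in \mathcal I\setminus J$, the numbers $z_s,z'_s$ are nonzero and have a common sign depending only on $s\bmod m$.*

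*If $z_s=z_s'$ for all $s\in J$ in some window $[r,r+dm)\subset \mathcal I$, then $z_s=z'_s$ for all $s\in J\cap \mathcal I$.*

*Proof.* Let $\varepsilon_s$ be the common sign for $s\notin J$, and put $\varepsilon_s=+$ for $s\in J$. Set $\xi=\eta-\eta'$. For $s$ in the window,
$$\xi_{s+1}=\xi_sA_s^{\varepsilon_s}.$$
This is clear for $s\notin J$, and for $s\in J$ both sides equal $\xi_s$. Hence $\xi_{r+lm}=\xi_rA^l$ for $0\le l\le d$, with $A$ an invertible matrix. By Cayley–Hamilton, there is a linear relation among $\xi_r,\xi_{r+m},\dots,\xi_{r+dm}$ whose first and last coefficients are nonzero.

If $r\in J$, coordinate $k_r$ of this relation gives $z_{r+dm}=z'_{r+dm}$. If $r-1\in J$, coordinate $k_{r-1}$ gives $z_{r-1}=z'_{r-1}$, because $\xi_{s+1}e_{k_s}=z'_s-z_s$. So the window can be moved one step in either direction, as long as it stays in $\mathcal I$. ∎

**Proposition 3.2.** *There are $p\ge1$ and a $pm$-periodic sequence of signs $(\varepsilon_s)_{s\in\mathbb Z}$ with the following property. For any $r<r'$, put*
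$$H=E_r^{\varepsilon_r}\cdots E_{r'-1}^{\varepsilon_{r'-1}}.$$
*Then for every $i$, the monomial $x(r)^{He_i}$ occurs in the expansion of $x_i(r')$ in the cluster $x(r)$. Likewise, $x(r')^{H^{-1}e_i}$ occurs in the expansion of $x_i(r)$ in the cluster $x(r')$.*

*Proof.* Put principal coefficients at seed $0$, and let $C_s,G_s$ be the matrices of seed $s$. By (F2) and (F3), $\eta_s=(1,\dots,1)C_s$ is a tropical orbit. Each $z_s$ is a nonzero integer with the sign of the $c$-vector $C_se_{k_s}$.

*Step 1. For every $n\in\mathbb Z$ there is a constant $\kappa_n$ such that, for all $s$,*
$$z_sz_{s+nm}<0\ \Longrightarrow\ |z_s|\le\kappa_n.\tag{3}$$

Let $c_s^r$ be the $k_s$-th $c$-vector of seed $s$ when seed $r$ is taken as initial. By periodicity, $c^0_{s+nm}=c_s^{-nm}$. If $z_sz_{s+nm}<0$, there are therefore consecutive integers $r,r+1$ between $0$ and $-nm$ such that $c_s^r$ and $c_s^{r+1}$ have opposite signs.

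By (F3), these two vectors differ only in coordinate $k_r$. All their other coordinates must vanish, and unimodularity gives $c_s^r=\pm e_{k_r}$. So $c_s^0$ is obtained from a signed basis vector by applying at most $|n|m$ matrices from the finite set $\{A_j^\pm\}$. This proves (3).

*Step 2. Construction of the signs.*

Regard $z$ as a point of the compact metrizable space $(\mathbb Z\cup\{\pm\infty\})^{\mathbb Z}$, and let $\Sigma$ be the shift by $m$. By Birkhoff's recurrence theorem, the orbit closure of $z$ contains a recurrent point
$$z^*=\lim_{l\to\infty}\Sigma^{n_l}z .$$
No entry of $z^*$ is zero. Let $J$ be the set of $s$ for which the sequence $(z^*_{s+nm})_{n\in\mathbb Z}$ takes both signs. By (3), $z_s^*$ is finite for $s\in J$. Integers are isolated in $\mathbb Z\cup\{\pm\infty\}$, so recurrence gives $p\ge1$ with
$$z^*_{s+pm}=z^*_s\tag{4}$$
for $s\in J\cap[0,dm)$.

Fix $R\ge dm$. For large $l$, the sequence $\Sigma^{n_l}z$ has the same signs as $z^*$ on $[0,R+pm]$, and the same values on $J\cap[0,R+pm]$. Apply Lemma 3.1 to $\Sigma^{n_l}\eta$ and $\Sigma^{n_l+p}\eta$ on $[0,R]$. It gives (4) on $J\cap[0,R]$.

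Since $R$ is arbitrary, the signs of $z_s^*$ for $s\ge0$ are $pm$-periodic. Let $(\varepsilon_s)$ be their periodic extension to $\mathbb Z$.

*Step 3. The monomials occur.*

Given $r<r'$, there is an integer $n$ with $\varepsilon_s=\operatorname{sign}z_{s+nm}$ for $r\le s<r'$. By (F3),
$$H=G_{r+nm}^{-1}G_{r'+nm}.$$

Let $\tilde x(s)$ denote the clusters with principal coefficients. For any $q,q'$, write
$$\tilde x_i(q')=\sum_a p_a(y)\,\tilde x(q)^a,\qquad p_a\in\mathbb Z_{\ge0}[y].$$
Setting $y=0$ gives $x^{G_{q'}e_i}=\sum_ap_a(0)x^{G_qa}$. Thus $p_a(0)=1$, and hence $p_a(1)>0$, for $a=G_q^{-1}G_{q'}e_i$. Take $(q,q')$ to be $(r+nm,r'+nm)$ and its reverse, set $y=1$, and apply $\varphi^{-n}$. ∎

## 4. Concavity and leading monomials

From here until the end of the proof of (a)⇒(b) in Section 6, assume condition (a).

**Lemma 4.1.** *After replacing $\varphi$ by a power, the function $n\mapsto v_w(\varphi^nu)$ is concave on $\mathbb Z$, for every $w\in\mathbb R^d$ and every $u=x_i(r)$.*

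*Proof.* Replace $\varphi$ by $\varphi^p$ and $m$ by $pm$, with $p$ as in Proposition 3.2. The matrices
$$H_r=E_r^{\varepsilon_r}\cdots E_{r+m-1}^{\varepsilon_{r+m-1}}$$
are conjugate to one another. By that proposition, the entries of $H_0^n$ have absolute value at most $D(n)$. By Lemma 2.2, after passing to a further power we have $H_r+H_r^{-1}=2I$ for all $r$.

The expansions of $\varphi u$ and $\varphi^{-1}u$ in the cluster $x(r)$ have positive coefficients. They contain $x(r)^{H_re_i}$ and $x(r)^{H_r^{-1}e_i}$ respectively, and the product of these monomials is $u^2$. Hence
$$v_w(\varphi u)+v_w(\varphi^{-1}u)\le2v_w(u).$$
This holds for all $r$, so it also applies to $\varphi^nu=x_i(r+nm)$. ∎

For such $u$, the increments
$$\delta_n(u,w)=v_w(\varphi^{n+1}u)-v_w(\varphi^nu)$$
decrease to $\delta(u,w)=\lim v_w(\varphi^nu)/n$. By (1) and (a), this limit is finite and Lipschitz in $w$. There are three consequences.

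* By Dini's theorem, the convergence of $\delta_n(u,w)$ is locally uniform in $w$.
* For rational $w$, the increments lie in a discrete subgroup of $\mathbb R$, so they are eventually constant.
* Taking $w=\pm e_l^T$ and $u=x_i$ gives
$$D(n)=O(n).\tag{5}$$

Call a row vector *generic* if its entries are linearly independent over $\mathbb Q$. For generic $w$, every element of $K^\times$ has a unique leading term $cx^a$ with respect to $v_w$. Taking leading terms is multiplicative.

**Proposition 4.2.** *After replacing $\varphi$ by a power, there are a generic $\theta$ and an integer matrix $L=I+N$, with $N^2=0$, such that*
$$\varphi(x_i)=x^{Le_i}R_i\qquad(1\le i\le d).$$
*Here each $R_i$ is a Laurent polynomial with constant term $1$, and each of its nonzero exponents $a$ satisfies $\theta a>0$ and $\theta Na\ge0$. Moreover, $x^{L^ne_i}$ occurs in $\varphi^nx_i$ for all $n\ge0$.*

*Proof.* For $w\in\mathbb R^d$, let $w_s$ be the row vector with entries $v_w(x_i(s))$, and put $z_s(w)=w_sb_s$. By (2),
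$$w_{s+1}=w_sE_s^\varepsilon\quad\text{whenever }\varepsilon z_s(w)\ge0.\tag{6}$$
Since $B_{s+1}=E_s^\varepsilon B_sA_s^\varepsilon$, the vectors $w_sB_s$ form a tropical orbit with associated numbers $z_s(w)$. We first find a generic $w$ for which their signs are eventually $m$-periodic.

For fixed $s$, the difference $z_{s+(n+1)m}(w)-z_{s+nm}(w)$ is a fixed integer combination of the $\delta_n(x_i(s),w)$. It therefore converges locally uniformly to a continuous function $\zeta_s(w)$, which depends only on $s\bmod m$. For rational $w$ it eventually equals its limit.

Choose a point at which the number of nonzero values among $\zeta_0,\dots,\zeta_{m-1}$ is maximal. Let $J$ be the set of $s$ for which $\zeta_s$ vanishes there. On a small open ball $\Omega$ around this point, $\zeta_s$ is bounded away from zero for $s\notin J$. By maximality, $\zeta_s$ vanishes identically on $\Omega$ for $s\in J$.

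By uniform convergence, there is $n_0\geq 0$ with the following property. For $s\notin J$ with $s\ge n_0m$, the number $z_s(w)$ is nonzero for all $w\in\Omega$, and its sign depends only on $s\bmod m$.

For rational $w\in\Omega$, we have $z_{s+m}(w)=z_s(w)$ for all sufficiently large $s\in J$. Apply Lemma 3.1 to this orbit and its shift on $[n_0m,\infty)$. It gives
$$z_{s+m}(w)=z_s(w)\qquad(s\in J,\ s\ge n_0m).$$
By continuity, this holds for every $w\in\Omega$.

Now fix a generic $w\in\Omega$. By (6), every $w_s$ is generic, so $z_s(w)\ne0$. The signs of the $z_s(w)$ for $s\ge n_0m$ agree with an $m$-periodic sequence $(\sigma_s)$. Put
$$\theta=w_{n_0m},\qquad L=E_0^{\sigma_0}\cdots E_{m-1}^{\sigma_{m-1}}.$$
For each $n\ge0$, the recursion (6) started at $\theta L^n=w_{(n_0+n)m}$ has the strict signs $\sigma_s$ for all $s\ge0$. With respect to $v_{\theta L^n}$, each factor $1+x(s)^{\sigma_sb_s}$ in (2), for $s\ge0$, therefore has leading term $1$. So the leading term of $\varphi^lx_i$ with respect to $v_{\theta L^n}$ is $x^{L^le_i}$, for all $l,n\ge0$.

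In particular, the entries of $L^l$ have absolute value at most $D(l)$. By Lemma 2.2, we may replace $(\varphi,L)$ by $(\varphi^q,L^q)$ so that $N=L-I$ has square zero. Then $R_i=x^{-Le_i}\varphi(x_i)$ has constant term $1$. Each of its nonzero exponents $a$ satisfies
$$0<\theta L^na=\theta a+n\,\theta Na\qquad\text{for all }n\ge0,$$
which gives both inequalities. ∎

## 5. Excluding invariant exponents

Keep the notation of Proposition 4.2. We show that the inequality $\theta Na\ge0$ is always strict. This uses positivity in both directions of time.

We need some formal series. Let $\Lambda\subset\mathbb Z^d$ be a finitely generated monoid such that $\theta>0$ on $\Lambda\setminus\{0\}$ and $N\Lambda\subset\Lambda$. Let $\mathbb Q[[\Lambda]]$ be the ring of formal series supported on $\Lambda$, and let $\mathfrak m$ be its ideal of series without constant term. Let $\mathbb Q((\Lambda))$ be the ring of series supported on finitely many translates of $\Lambda$. It is a domain with valuation $v_\theta$, and its fraction field contains $K$.

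For $Y_1,\dots,Y_d\in1+\mathfrak m$, consider two termwise substitutions.

* The substitution $x^a\mapsto x^aY^a$ is an automorphism of $\mathbb Q((\Lambda))$ and maps each $x^a(1+\mathfrak m)$ onto itself. Indeed, it is the identity plus an operator that raises $v_\theta$ by at least a fixed positive amount, so a geometric series inverts it.
* The substitution $x^a\mapsto x^{La}Y^a$ is an endomorphism of $\mathbb Q((\Lambda))$.

Both are continuous on each $x^b\,\mathbb Q[[\Lambda]]$. If the $Y_i$ are Laurent polynomials, both agree on Laurent polynomials with the corresponding rational substitutions.

**Proposition 5.1.** *Every nonzero exponent $a$ of every $R_i$ satisfies $\theta Na>0$.*

*Proof.* Put $\tau=\theta N$. Then $\tau L=\tau$. Since $\theta$ is generic, an integer vector $a$ satisfies $\tau a=0$ if and only if $Na=0$. Let $S_i$ be the sum of the terms of $R_i$ whose exponents lie in $\ker N$. We must show that $S_i=1$.

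*Step 1. Passing to initial forms.*

For a nonzero Laurent polynomial $f$, let $\operatorname{in}f$ be the sum of its terms of least $\tau$-degree. Extend this multiplicatively to $K^\times$. Then $\operatorname{in}(\varphi x_i)=x^{Le_i}S_i$. These $d$ elements are algebraically independent, because their $\theta$-leading exponents $Le_i$ are linearly independent. Thus
$$\psi(x_i)=x^{Le_i}S_i$$
defines an endomorphism $\psi$ of the field $K$.

The element $\psi(x^a)$ is $\tau$-homogeneous of degree $\tau a$, and $v_\tau(\varphi(x^a)-\psi(x^a))>\tau a$. Since $\psi$ is injective, it follows that
$$\operatorname{in}(\varphi f)=\psi(\operatorname{in}f)$$
for nonzero Laurent polynomials $f$, and hence for all $f\in K^\times$. Taking $f=\varphi^{-1}x_i$ shows that $\psi$ is surjective. Consequently
$$\psi^n(x_i)=\operatorname{in}(\varphi^nx_i)\qquad(n\in\mathbb Z).\tag{7}$$
These are Laurent polynomials with nonnegative coefficients.

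*Step 2. Restricting to a ray.*

Suppose that some $S_i\ne1$. The exponents of all the $S_i$ generate a nonzero rational polyhedral cone in $\ker N$. It is pointed, because $\theta$ is positive on its nonzero generators. Let $\Lambda$ be its monoid of lattice points.

As $L$ fixes $\Lambda$ pointwise, $\psi$ acts on $\mathbb Q((\Lambda))$ as the automorphism $x^a\mapsto x^aS^a$ followed by the automorphism $x^a\mapsto x^{La}$. Therefore
$$\psi^n(x_i)\in x^{L^ne_i}(1+\mathfrak m)\qquad(n\in\mathbb Z).$$

Let $\alpha$ be the primitive vector of an extreme ray of the cone, and put $y=x^\alpha$. Deleting all terms off this ray is a ring homomorphism $\pi:\mathbb Q[[\Lambda]]\to\mathbb Q[[y]]$. Define
$$P_{n,i}(y)=\pi\bigl(x^{-L^ne_i}\psi^n(x_i)\bigr),\qquad P_n=(P_{n,1},\dots,P_{n,d}).$$
By (7), every $P_{n,i}$ with $n\in\mathbb Z$ is a polynomial with nonnegative coefficients and constant term $1$. By (5), its degree is $O(n)$ as $n\to+\infty$. The ray contains a nonzero exponent of some $S_i$, so some $P_{1,i}\ne1$.

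Put $\gamma_n(y)=yP_n(y)^\alpha$. Checking on monomials gives $\pi(\psi^nf)=(\pi f)(\gamma_n(y))$ for $f\in\mathbb Q[[\Lambda]]$. The identity $\psi^{n+l}=\psi^n\psi^l$ then yields
$$P_{n+l}(y)^a=P_n(y)^{L^la}\,P_l(\gamma_n(y))^a\qquad(n,l\in\mathbb Z,\ a\in\mathbb Z^d).\tag{8}$$

*Step 3. The contradiction.*

Taking $a=\alpha$ in (8) gives $\gamma_{n+l}=\gamma_l\circ\gamma_n$. So $\gamma_1=y+O(y^2)$ is a rational function with rational inverse $\gamma_{-1}$. Hence $\gamma_{\pm1}(y)=y/(1\pm cy)$ for some $c\in\mathbb Q$. Neither function has a pole on the positive real axis, because the $P_{\pm1,i}$ are positive there. Thus $c=0$, and $\gamma_n(y)=y$ for all $n$.

Now (8) with $l=1$ gives, by induction in both directions,
$$P_n^{\,a}=P_1^{\,na+\binom n2Na}\qquad(n\in\mathbb Z).$$
Fix a complex number, and let $\omega$ be the row vector of the orders of vanishing of the $P_{1,i}$ there. The order of vanishing of $P_{n,i}$ at this number is
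$$n\,\omega e_i+\tbinom n2\,\omega Ne_i.$$
It is $O(n)$, so $\omega Ne_i=0$. It is nonnegative for $n=\pm1$, so $\omega e_i=0$. Thus the $P_{1,i}$ have no complex roots, and all of them equal $1$. This is a contradiction. ∎

## 6. Proof of Theorem A

### (a) implies (b)

We continue with the power of $\varphi$ chosen in Proposition 4.2. Let $\Lambda$ now be the monoid generated by the vectors $a$ and $Na$, where $a$ runs over the nonzero exponents of the $R_i$. By Propositions 4.2 and 5.1, $\theta$ is positive on these generators. Also $N\Lambda\subset\Lambda$. So $\varphi$ acts on $\mathbb Q((\Lambda))$ by $x^a\mapsto x^{La}R^a$.

*Step 1. Conjugating to a monomial map.*

For $n\ge0$ we have $\varphi^n(x^a)\in x^{L^na}(1+\mathfrak m)$. Proposition 5.1 therefore gives $v_\theta(\varphi^nR_i-1)\to\infty$. Hence the products
$$X^a:=x^a\prod_{n\ge0}(\varphi^nR)^{L^{-n-1}a}\ \in\ x^a(1+\mathfrak m)$$
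converge. They satisfy $X^{a+b}=X^aX^b$ and
$$\varphi(X^a)=x^{La}R^a\prod_{n\ge1}(\varphi^nR)^{L^{-n}a}=X^{La}.$$

Let $0\neq f\in\mathcal U$. Since $x^a\mapsto X^a$ is an automorphism of $\mathbb Q((\Lambda))$, we can write $f=\sum_ac_aX^a$, with $a$ ranging over finitely many translates of $\Lambda$. Put
$$f_\mu=\sum_{Na=\mu}c_aX^a,\qquad M=\{\mu:f_\mu\ne0\}.$$
Since $L^na=a+nNa$, we obtain
$$\varphi^nf=\sum_{\mu\in M}f_\mu\,(X^\mu)^n\qquad(n\ge0).\tag{9}$$
The valuations $v_\theta(f_\mu)$ are bounded below. The set $M$ lies in finitely many translates of $\Lambda$, so only finitely many $\mu\in M$ have $\theta\mu$ below any given bound.

*Step 2. The set $M$ is finite.*

We compare two estimates for a Hankel determinant, as in the classical rationality criteria of Borel and Dwork.

Suppose that $M$ is infinite. Enumerate it so that $\theta\mu_1<\theta\mu_2<\cdots$. Then $\theta\mu_j\to\infty$. Fix $k\ge1$. For $n\ge1$, apply the Cauchy–Binet formula to finite truncations of (9) and pass to the limit. This gives
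$$h_{k,n}:=\det\bigl(\varphi^{n+i+j}f\bigr)_{0\le i,j<k}
=\sum_{\substack{Z\subset M\\|Z|=k}}W_Z^2\prod_{\mu\in Z}f_\mu X^{n\mu},$$
where $W_Z\ne0$ is the Vandermonde determinant of the distinct elements $X^\mu$, $\mu\in Z$.

For fixed $k$, the valuation of $W_Z^2\prod_{\mu\in Z}f_\mu$ is bounded below independently of $Z$. The sum $\sum_{\mu\in Z}\theta\mu$ is minimal for $Z=\{\mu_1,\dots,\mu_k\}$. For every other $Z$ it is larger by at least $\theta\mu_{k+1}-\theta\mu_k>0$. So for large $n$ we have $h_{k,n}\ne0$ and
$$v_\theta(h_{k,n})=n(\theta\mu_1+\dots+\theta\mu_k)+O(1).$$

On the other hand, (1) and (5) give a constant $\kappa$ with $\|\varphi^nf\|\le\kappa n$ for all $n\ge1$. Thus $h_{k,n}$ is a Laurent polynomial with $\|h_{k,n}\|\le k\kappa(n+2k)$, and
$$v_\theta(h_{k,n})\le|\theta|_1\,k\kappa(n+2k).$$
Letting $n\to\infty$ gives
$$\frac{\theta\mu_1+\dots+\theta\mu_k}{k}\le\kappa|\theta|_1 .$$
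This holds for every $k$, contradicting $\theta\mu_j\to\infty$. Hence $M$ is finite.

*Step 3. The recurrence.*

Return to the original automorphism $\varphi$, and let $\varphi^p$ be the power used above. Apply Steps 1 and 2 to each of $f,\varphi f,\dots,\varphi^{p-1}f$, and let $M'$ be the union of the resulting finite sets. By (9), the sequence $(\varphi^nf)$ is annihilated by
$$\prod_{\mu\in M'}(\lambda^p-X^\mu).\tag{10}$$
This polynomial has coefficients in an extension field of $K$. The existence of a monic annihilating polynomial of a given degree is a system of linear equations over $K$. So the minimal polynomial over the extension field already lies in $K[\lambda]$. This proves (b).

### The remaining assertions

The implications (b)⇒(c) and (e)⇒(a) are trivial.

Assume (c). By Lemma 2.1, the minimal recurrences are monic with Laurent polynomial coefficients. They can therefore be evaluated at any positive point, which gives (d).

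Assume (d). Evaluate at the points with $x_l=2^{\pm1}$ and all other coordinates equal to $1$. By positivity, the value of $\varphi^nx_i$ is at least $2^{\pm a_l}$ for each of its exponents $a$. This gives (e).

Under these conditions, Lemma 2.1 gives the assertions on the coefficients of $\chi_f$. The polynomial (10) has simple roots and is divisible by $\chi_f$, so $\chi_f$ has simple roots. Their $p$-th powers lie in the group $\{X^\mu:\mu\in N\mathbb Z^d\}$. This group does not depend on $f$, and its rank is at most $d/2$ because $N^2=0$.

Finally, suppose that $\liminf D(n)/n=0$. The last assertion of Proposition 4.2 forces $N=0$. Proposition 5.1 then gives $R_i=1$ for all $i$, so a power of $\varphi$ is the identity. ∎

**Remark.** Theorem A contains the main theorem of [KS]. For an affine acyclic quiver with any orientation, the frieze sequences are orbits of a cluster automorphism. By the Caldero–Chapoton formula, their exponents are bounded linearly by the dimension vectors of the corresponding preprojective modules. These vectors grow linearly, because a power of the affine Coxeter transformation differs from the identity by a map of square zero. So (e) holds.

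## 7. Proof of Theorem B

We bound degrees by computing the degrees of the $F$-polynomials exactly. The use of bipartite Coxeter elements to find $c$-vectors goes back to [FZ4, Ke].

### Chebyshev matrices

Since $\Gamma$ and $\Delta$ commute, the positive left and right Perron vectors of $\Gamma+\Delta$ are eigenvectors of both matrices, with eigenvalues $\rho_\Gamma$ and $\rho_\Delta$. So all components of $\Delta$ have spectral radius $\rho_\Delta$. If $\rho_\Delta<2$, they are finite Dynkin diagrams, and $\rho_\Delta=2\cos(\pi/h)$ for their common Coxeter number $h\ge2$. If $\rho_\Delta\geq 2$, put $h=\infty$.

Define polynomials by $U_{-1}=0$, $U_0=1$ and $U_{n+1}(z)=zU_n(z)-U_{n-1}(z)$. Set
$$P_n=\begin{cases}U_n(\Gamma)&n\ge0,\\0&n<0,\end{cases}\qquad
Q_n=\begin{cases}U_n(\Delta)&0\le n\le h-2,\\0&\text{otherwise.}\end{cases}$$

**Lemma 7.1.** *The matrices $P_n$ and $Q_n$ have nonnegative entries. If $h<\infty$, then $U_{h-1}(\Delta)=0$.*

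*Proof.* Let $Z$ be $\Gamma$ or $\Delta$, with spectral radius $\rho$. For $n\geq 0$, the vector $(U_n(Z)+U_{n-1}(Z))e_v$ is obtained from $e_v$ by alternately applying the products of the simple reflections of the two colours, for the generalized Cartan matrix $2I-Z$. It is a real root, so its entries have a common sign [Ka]. Its two summands are supported on different colours. Hence the entries of $U_n(Z)e_v$ have a common sign.

Pairing with the positive left Perron vector shows that this is the sign of $U_n(\rho)$, and that the vector vanishes if $U_n(\rho)=0$. If $\rho\ge2$, then $U_n(\rho)>0$. If $\rho=2\cos(\pi/h)$, then $U_n(\rho)=\sin((n+1)\pi/h)/\sin(\pi/h)$. The lemma follows. ∎

### The degree bound

Define $B$ by $b_{uv}=(-1)^j(\Delta_{uv}-\Gamma_{uv})$ for $v\in V_j$. Because $\Gamma\Delta=\Delta\Gamma$, mutation at all vertices of either colour sends $B$ to $-B$. So the shift $\varphi:T_v(t)\mapsto T_v(t+2)$ is a cluster automorphism.

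Step $t\ge1$ mutates the vertices $v\in V_{(t-1)\bmod2}$, replacing $T_v(t-1)$ by $T_v(t+1)$. Just before this step, the exchange matrix has entries $\Delta_{uv}-\Gamma_{uv}$ in column $v$ and entries $\Gamma_{vu}-\Delta_{vu}$ in row $v$.

Put principal coefficients at the initial seed. Let $c_v(t)$ be the $c$-vector at such a vertex $v$ just before step $t$. As long as these vectors are nonnegative, (F3) gives
$$c_u(t+1)+c_u(t-1)=\sum_v\Gamma_{vu}c_v(t),$$
with $c_v(1)=e_v$ and the convention $c_u(0)=-e_u$. By Lemma 7.1 and induction,
$$c_v(t)=c(t)e_v\ge0,\qquad c(t):=P_{t-1}+P_{t-2}\qquad(t\ge1).$$
The exchange relations with principal coefficients are therefore
$$\tilde T_v(t+1)\tilde T_v(t-1)=\prod_u\tilde T_u(t)^{\Gamma_{uv}}+y^{c_v(t)}\prod_u\tilde T_u(t)^{\Delta_{uv}}\qquad(t\ge1).\tag{11}$$
Setting $y=0$ shows that the $g$-vectors are
$$g_v(t)=(P_{t-1}-P_{t-2})e_v\qquad(t\ge1).$$

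Let $f_v(t)$ be the vector of the degrees of $\tilde T_v(t)$ in the separate variables $y_l$. It is zero for $t=0,1$. By positivity, (11) gives
$$f_v(t+1)+f_v(t-1)=\max\Bigl(\sum_u\Gamma_{uv}f_u(t),\ c_v(t)+\sum_u\Delta_{uv}f_u(t)\Bigr),\tag{12}$$
where the maximum is taken entrywise.

**Lemma 7.2.** *Put $M_n=\sum_{i+j=n}P_iQ_j$ and $f(t)=M_{t-2}+M_{t-3}$. Then $f_v(t)=f(t)e_v$ for $t\ge0$ and $v\in V_{t \bmod 2}$.*

*Proof.* Terms involving $h$ are omitted below when $h=\infty$. For all integers $i,j$,
$$P_{i+1}+P_{i-1}-P_i\Gamma=\delta_{i,-1}I,\qquad
Q_{j+1}+Q_{j-1}-Q_j\Delta=\delta_{j,-1}I+\delta_{j,h-1}Q_{h-2}.$$
All these matrices commute. Summing gives, for $t\ge1$,
$$\begin{aligned}
f(t+1)+f(t-1)-f(t)\Gamma&=Q_{t-1}+Q_{t-2},\\
f(t+1)+f(t-1)-f(t)\Delta-c(t)&=(P_{t-1-h}+P_{t-2-h})\,Q_{h-2}.
\end{aligned}$$
Both right-hand sides are nonnegative. The first vanishes for $t>h$, and the second vanishes for $t\le h$. So the columns of $f(t)$ satisfy (12). They also have the correct initial values, since $f(0)=f(1)=0$. ∎

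By (F2), every exponent of $T_v(t)$ has the form $g_v(t)+Be$, with $0\le e\le f_v(t)$ entrywise.

Suppose that $\rho_\Gamma=2$. Then $\Gamma$ is diagonalizable with spectrum in $[-2,2]$, where $|U_n|\le n+1$. Thus $P_n=O(n)$.

* If $\rho_\Delta<2$, then $M_n$ is a sum of at most $h-1$ terms, each of size $O(n)$. So $\|T_v(t)\|=O(t)$, and Theorem A proves the "if" direction of part 1.
* If $\rho_\Delta=2$, then likewise $Q_n=O(n)$, so $M_n=O(n^3)$. This proves part 2.

### The converse

For quivers, the "only if" direction of part 1 is due to [GP2]. Here is a short proof in general.

Let $\nu$ be the positive right Perron vector. Set all $x_v=1$ and put
$$s(t)=\sum_{v\in V_{t\bmod2}}\nu_v\log T_v(t).$$
Then $s(0)=s(1)=0$ and $s(2)>0$.

If $\rho_\Gamma>2$, dropping the second product in the T-system gives $s(t+1)+s(t-1)\ge\rho_\Gamma s(t)$. By induction, $s(t+1)\ge(\rho_\Gamma-1)s(t)$ for $t\ge2$.

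If $\rho_\Gamma=\rho_\Delta=2$, the inequality $\log(a+b)\ge\log2+\frac12(\log a+\log b)$ gives $s(t+1)+s(t-1)\ge2s(t)+c$ for a constant $c>0$.

In both cases $s(t)/t\to\infty$. So condition (d) of Theorem A fails, and therefore so does (c). ∎
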